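\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\bar{\mathcal A}}
\newcommand{\bfr}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\vph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\sg}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title[Short proofs of Marchal-type lemmas]{Short proofs of Marchal-type lemmas for the restricted $(N+1)$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Marchal's lemma says that a local minimizer of the Newtonian action with fixed ends has no interior collision. Chen and Yu recently extended it to the restricted $(N+1)$-body problem. Their proof isolates a collision, determines its asymptotics, blows it up, and then appeals to Marchal's lemma for the Kepler problem.

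We give a one-page proof which needs none of these steps. It averages displacements of the massless body against the Poisson kernel of a half-space, and it works in every dimension $d\ge 2$. The primaries may follow arbitrary $H^1$ paths and may collide with each other, so the classical lemma for the $N$-body problem follows as well. We also give a short direct proof of the free-boundary lemma of Chen and Yu.
\end{abstract}

\maketitle

\section{Introduction}\label{sec;intro}

Consider $N$ point masses $m_i>0$ with positions $q_i(t)\in\rr^d$, $d\ge2$. Away from collisions, Newton's equations
\begin{equation}\label{eq;Nbody}
\ddot q_i=-\sum_{j\ne i}\frac{m_j(q_i-q_j)}{|q_i-q_j|^3},\qquad i=1,\dots,N,
\end{equation}
are the Euler--Lagrange equations of
\[
\mathbb A(q;t_1,t_2)=\int_{t_1}^{t_2}\frac12\sum_{i=1}^N m_i|\dot q_i|^2+\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}\,dt .
\]
A path can pass through a collision with finite action. Hence any construction of solutions by minimization, from the Figure-Eight \cite{CM00} to hyperbolic motions \cite{MV20}, has to exclude collisions. The basic general tool is the following theorem, which comes from an averaging idea of Marchal \cite{Mc02} and was completed by Chenciner \cite{C02}.

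\begin{thm}[Marchal's lemma]\label{thm;Marchal}
A local minimizer of $\mathbb A$ among the $H^1$ paths with given end points has no collision in $(t_1,t_2)$.
\end{thm}

Extensions to other potentials and to symmetry constraints were given by Ferrario and Terracini \cite{FT04} and by Barutello, Ferrario and Terracini \cite{BFT08}.

In the \emph{restricted $(N+1)$-body problem} the paths $q_i$ of the \emph{primaries} are prescribed, and a \emph{massless body} $x(t)\in\rr^d$ moves in their field:
\begin{equation}\label{eq;RNBP}
\ddot x=\nabla_xU(x,t),\qquad U(x,t)=\sum_{i=1}^N\frac{m_i}{|x-q_i(t)|}.
\end{equation}
The corresponding action, with values in $(0,+\infty]$, is
\[
\A(x;t_1,t_2)=\int_{t_1}^{t_2}\frac12|\dot x|^2+U(x,t)\,dt .
\]
Here the singularities move, and the usual energy argument for finding an isolated collision is not available. Chen and Yu \cite{CY26} overcame this and proved the analogue of Theorem \ref{thm;Marchal} for $\A$. They obtain an isolated collision from a cut-and-paste argument based on Gordon's theorem \cite{Gor77} and on Sperling's asymptotic estimates \cite{Sp69}. A blow-up as in \cite{FT04} then reduces the question to a parabolic collision of the Kepler problem, to which Marchal's result applies.

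When $d\ge3$ there is a shorter route. The function $1/|x|$ is then superharmonic, so Marchal's average over a sphere does not raise the potential at any time, whatever the path does. Assouline and Mazzucchelli \cite[Lemma 2.5]{AM26} combine this with a H\"older estimate to keep free-time minimizers of the $N$-body problem away from collisions, without isolation or blow-up. Their argument is the closest to ours. See also Meng \cite{Me26} for a mountain-pass version of Marchal's lemma, again for $d\ge3$. In the plane $1/|x|$ is subharmonic away from the origin and this route is closed. The planar averages in the literature, over a disc \cite{Mc02,C02} or a circle \cite{FT04}, are applied only after the blow-up.

The purpose of this paper is to show that a different average removes the difficulty in all dimensions at once. We keep Marchal's idea, but average over a whole plane against the Poisson kernel. The potential of this density is classical, being that of Kuzmin's disc in galactic dynamics \cite[\S2.3]{BT08}. As far as we know, it has not been used to exclude collisions before.

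\section{Main results}\label{sec;results}

We write $H^1=H^1([t_1,t_2],\rr^d)$, with $t_1<t_2$ and $d\ge2$. A path $x$ is a \emph{local minimizer} of $\A$ in a set $B\subset H^1$ if $x\in B$ and there is an $\ep>0$ such that
\[
\A(x;t_1,t_2)\le\A(y;t_1,t_2),\qquad\forall y\in B\text{ with }\|y-x\|_{H^1}<\ep .
\]
It is a \emph{fixed-end local minimizer} if this holds for the set $B$ of all paths with the same end points as $x$. The main result is the following.

\begin{thm}\label{thm;fixed}
Let $q_1,\dots,q_N\in H^1$ be arbitrary, and let $x\in H^1$ be a fixed-end local minimizer of $\A$. Then $x$ has finite action,
\[
x(t)\ne q_i(t),\qquad\forall t\in(t_1,t_2),\ i=1,\dots,N,
\]
and $x$ is a classical solution of \eqref{eq;RNBP} on $(t_1,t_2)$.
\end{thm}

\begin{rem}
The main theorem of Chen and Yu \cite[Theorem 2.1]{CY26} is the case where $q$ is a collision-free solution of \eqref{eq;Nbody}. Because we allow the primaries to collide, Theorem \ref{thm;fixed} also implies Theorem \ref{thm;Marchal}; see Section \ref{sec;Nbody}.
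\end{rem}

The second result concerns free boundaries.

\begin{dfn}
For convex sets $X_1,X_2\subset\rr^d$, let
\[
B(X_1,X_2)=\{x\in H^1:\ x(t_1)\in X_1,\ x(t_2)\in X_2\}.
\]
\end{dfn}

\begin{thm}\label{thm;free}
Assume $q$ is $C^2$ and collision-free on $[t_1,t_2]$, and let $x$ be a local minimizer of $\A$ in $B(X_1,X_2)$. Then $x$ is collision-free on $(t_1,t_2)$. For $j=1,2$ the following hold, with limits and derivatives at $t_j$ taken from inside the interval.
\begin{enumerate}
\item[(a)] If $x(t_j)=q_i(t_j)$, then
\[
\lim_{t\to t_j}\frac{x(t)-q_i(t)}{|x(t)-q_i(t)|}=-\frac{p-q_i(t_j)}{|p-q_i(t_j)|},\qquad\forall p\in X_j\setminus\{q_i(t_j)\}.
\]
\item[(b)] If $X_j$ is not a point and $x(t_j)$ lies in its relative interior, then $x(t_j)$ is not a collision and $\dot x(t_j)$ is perpendicular to $X_j$.
\end{enumerate}
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.2]{CY26}, where each $X_j$ is a point, a linear subspace, a segment joining two primaries, or a ray issuing from a primary. Indeed, in the last three cases $x(t_j)$ is either a relative interior point, and (b) applies, or an end point occupied by a primary, and (a) applies. We do not revisit the applications to bounded and unbounded solutions in \cite{CY26}.
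\end{rem}

\section{The lemma for fixed-end problems}\label{sec;fixed}

We first explain the choice of the average. We would like it to lower the potential at every point, since then nothing needs to be known about the shape of the path or about its set of collision moments. In the plane no radial average with compact support does this, by subharmonicity. The Poisson kernel of width $\sg$ does. Its heavy tail costs $O(\sg)$ in action, while at a collision of an $H^1$ path the gain is much larger than $\sg$.

Identify $\rr^2$ with $\rr^2\times\{0\}\subset\rr^d$, and for $\sg>0$ let
\[
P_\sg(v)=\frac{\sg}{2\pi(|v|^2+\sg^2)^{3/2}},\qquad v\in\rr^2 .
\]
This is an even probability density. The one result we quote is Poisson's formula \cite[Chapter 7]{ABR01}: \emph{if $u$ is bounded and continuous on $\rr^2\times[0,\infty)$ and harmonic in the interior, then $u(0,\sg)=\int_{\rr^2}u(v,0)P_\sg(v)\,dv$.}

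\begin{lem}\label{lem;Poisson}
For all $a\in\rr^d$ and $c,\sg>0$,
\[
\int_{\rr^2}\frac{P_\sg(v)}{|a+cv|}\,dv\le\frac1{\sqrt{|a|^2+c^2\sg^2}} .
\]
\end{lem}

\begin{proof}
Write $a=(a',a'')\in\rr^2\times\rr^{d-2}$ and let $h>|a''|$. The function $u(v,z)=(|a'+cv|^2+(h+cz)^2)^{-1/2}$ is the Newtonian potential of a point of $\rr^3$ lying below the plane $z=0$. By Poisson's formula,
\[
\int_{\rr^2}\frac{P_\sg(v)\,dv}{\sqrt{|a'+cv|^2+h^2}}=\frac1{\sqrt{|a'|^2+(h+c\sg)^2}}\le\frac1{\sqrt{|a|^2+c^2\sg^2}} .
\]
Let $h\searrow|a''|$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;fixed}]
Let $\vph(t)=\big((t-t_1)(t_2-t)\big)^{2/3}$. It vanishes at both ends, $\dot\vph\in L^2$ and $1/\vph\in L^1$. Set $\bfr_i=x-q_i$ and
\[
F(v)=\int_{t_1}^{t_2}U(x+\vph v,t)\,dt\in(0,+\infty],\qquad v\in\rr^2 .
\]

\emph{Step 1: the average.} By Tonelli's theorem and Lemma \ref{lem;Poisson},
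\begin{equation}\label{eq;average}
\int_{\rr^2}F(v)P_\sg(v)\,dv\le\sum_{i=1}^Nm_i\int_{t_1}^{t_2}\frac{dt}{\sqrt{|\bfr_i|^2+\sg^2\vph^2}}<\infty .
\end{equation}
In particular $x+\vph v$ has finite action for almost every $v$. By local minimality so does $x$, that is, $F(0)<\infty$.

\emph{Step 2: the cost.} There is an $\eta\in(0,1)$ such that $\A(x)\le\A(x\pm\vph v)$ whenever $|v|\le\eta$. When we add these two inequalities, the kinetic terms linear in $v$ cancel, and we get
\[
F(0)-\tfrac12\big(F(v)+F(-v)\big)\le\tfrac12\|\dot\vph\|_{L^2}^2|v|^2,\qquad |v|\le\eta .
\]
For $|v|>\eta$ the left side is at most $F(0)$, simply because $F>0$. Hence there is a constant $C$ such that
\[
F(0)-\tfrac12\big(F(v)+F(-v)\big)\le C\min\{|v|^2,1\},\qquad\forall v\in\rr^2 .
\]
Integrate this against $P_\sg$. As $P_\sg(v)\le\sg/(2\pi|v|^3)$, the right side contributes at most $C\sg\int_0^\infty\min\{s^2,1\}s^{-2}\,ds=2C\sg$. Together with \eqref{eq;average}, this gives
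\begin{equation}\label{eq;key}
\sum_{i=1}^Nm_i\int_{t_1}^{t_2}\left(\frac1{|\bfr_i|}-\frac1{\sqrt{|\bfr_i|^2+\sg^2\vph^2}}\right)dt\le2C\sg,\qquad\forall\sg>0 .
\end{equation}

\emph{Step 3: the gain.} Suppose $\bfr_i(t_0)=0$ for some $i$ and some $t_0\in(t_1,t_2)$. For small $\sg$ let
\[
I=[t_0,t_0+\sg^2],\qquad\omega=\|\dot\bfr_i\|_{L^2(I)} .
\]
By the Cauchy--Schwarz inequality $|\bfr_i|\le\sg\omega$ on $I$, and $\omega>0$ because $F(0)<\infty$. All integrands in \eqref{eq;key} are nonnegative, so we may keep only the $i$-th one, and only on $I$. This yields
\[
m_i\,\sg^2\left(\frac1{\sg\omega}-\frac1{\sg\min_I\vph}\right)\le2C\sg,
\qquad\text{i.e.}\qquad
\frac1\omega\le\frac{2C}{m_i}+\frac1{\min_I\vph}.
\]
As $\sg\to0$ we have $\omega\to0$ and $\min_I\vph\to\vph(t_0)>0$, a contradiction.

Thus $x$ is collision-free on $(t_1,t_2)$. Variations with compact support in $(t_1,t_2)$ now show that $x$ solves \eqref{eq;RNBP} weakly. Since $\nabla_xU(x(t),t)$ is continuous there, $x$ is $C^2$ and is a classical solution.
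\end{proof}

\section{The lemma for free-boundary problems}\label{sec;free}

If an end point is confined to a line, there is no plane to average over. Instead we compare $x$ directly with a Keplerian parabola. The geometry behind the comparison is well known: the zero-energy Jacobi--Maupertuis metric of the Kepler problem is a cone, flattened by the square root map. See Montgomery \cite{Mo18}, where an argument of Venturelli also splices in an arc of different duration. In \cite{CY26} the Keplerian comparison is made after a blow-up. Here we make it on the minimizer itself, so no asymptotic estimates are needed.

\begin{proof}[Proof of Theorem \ref{thm;free}]
The path $x$ is in particular a fixed-end local minimizer. By Theorem \ref{thm;fixed} it has finite action and is a collision-free solution on $(t_1,t_2)$. After reversing and translating time, we may assume $j=1$ and $t_1=0$. Fix $\dl\in(0,t_2)$.

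(a). Let $x(0)=q_i(0)$ and $p\in X_1\setminus\{q_i(0)\}$. Set
\[
\bfr=x-q_i,\quad\mu=m_i,\quad\bs=\frac{p-q_i(0)}{|p-q_i(0)|},\quad
\Ab(\xi;a,b)=\int_a^b\frac12|\dot\xi|^2+\frac\mu{|\xi|}\,dt .
\]
An integration by parts gives $\A(q_i+\xi;0,\dl)=\Ab(\xi;0,\dl)+G(\xi)$, where
\[
G(\xi)=\la\xi,\dot q_i\ra\Big|_0^\dl+\int_0^\dl\frac12|\dot q_i|^2-\la\xi,\ddot q_i\ra+\sum_{k\ne i}\frac{m_k}{|q_i+\xi-q_k|}\,dt .
\]
On $[0,\dl]$ the path $x$ stays away from $q_k$ for all $k\ne i$, so $G$ is Lipschitz near $\bfr$ in the uniform norm. Also $X_1$ contains the segment from $q_i(0)$ to $p$. By local minimality there is therefore a constant $C$ such that
\begin{equation}\label{eq;almost}
\Ab(\bfr;0,\dl)\le\Ab(\xi;0,\dl)+C\|\xi-\bfr\|_\infty
\end{equation}
for every $\xi$ close enough to $\bfr$ in $H^1([0,\dl],\rr^d)$ with $\xi(0)\in[0,\infty)\bs$ and $\xi(\dl)=\bfr(\dl)$.

For $b\in(0,\dl)$, let $\theta\in[0,\pi]$ be the angle between $\bs$ and $\bfr(b)$, and let $\rho=\max_{[0,b]}|\bfr|$. All limits below are taken as $b\to0^+$, so that $\rho\to0$. We have to show that $\theta\to\pi$.

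\emph{Step 1: the arc to be removed.} Since $1/|\bfr|$ is integrable,
\begin{equation}\label{eq;time}
b\le\rho\int_0^b\frac{dt}{|\bfr|}=o(\rho).
\end{equation}
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq;lower}
\Ab(\bfr;0,b)\ge\int_0^b\sqrt{\frac{2\mu}{|\bfr|}}\,|\dot\bfr|\,dt
\ge2\sqrt{2\mu}\int_0^b\Big|\frac d{dt}\sqrt{|\bfr|}\Big|\,dt\ge2\sqrt{2\mu\rho}.
\end{equation}

\emph{Step 2: the arc to be inserted.} Identify a plane containing $\bs$ and $\bfr(b)$ with $\mathbb C$, in such a way that $\bs=1$ and $\bfr(b)=(\alpha+\mathrm i\beta)^2$, where
\[
\alpha=\sqrt{|\bfr(b)|}\cos\tfrac\theta2,\qquad\beta=\sqrt{|\bfr(b)|}\sin\tfrac\theta2 .
\]
The arc $\gamma=(\alpha+\mathrm iu)^2$, $0\le u\le\beta$, joins $\alpha^2\bs$ to $\bfr(b)$ and satisfies $|\gamma|\le\rho$. Parametrize it by the time $dt=\sqrt{2/\mu}\,(\alpha^2+u^2)\,du$. Then $\frac12|\dot\gamma|^2=\mu/|\gamma|$, the duration is $\tau=O(\rho^{3/2})$, and
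\begin{equation}\label{eq;upper}
\Ab(\gamma)=\int|\dot\gamma|^2\,dt=\int\frac{2\mu}{|\gamma|}\,dt=2\sqrt{2\mu}\,\beta\le2\sqrt{2\mu\rho}\,\sin\tfrac\theta2 .
\end{equation}

\emph{Step 3: the comparison.} Put $a=b-\tau$, so that $|a|=o(\rho)$ by \eqref{eq;time}. Let $\zeta:[a,\dl]\to\rr^d$ follow $\gamma$ on $[a,b]$ and equal $\bfr$ on $[b,\dl]$. The affine map $\ell(t)=t+a(1-t/\dl)$ sends $[0,\dl]$ onto $[a,\dl]$, and we set $\xi=\zeta\circ\ell$. This change of time multiplies the kinetic part of $\Ab$ by $\ell'=1+o(\rho)$ and the potential part by $1/\ell'$. Hence
\begin{equation}\label{eq;xi}
\Ab(\xi;0,\dl)=\Ab(\gamma)+\Ab(\bfr;b,\dl)+o(\rho).
\end{equation}
Extend $\bfr$ by zero to negative times and write
\[
\xi-\bfr=(\zeta-\bfr)\circ\ell+(\bfr\circ\ell-\bfr).
\]
The function $\zeta-\bfr$ vanishes on $[b,\dl]$ and is bounded by $2\rho$ on $[a,b]$. Its derivative tends to zero in $L^2$, by \eqref{eq;upper} and because $\|\dot\bfr\|_{L^2(0,b)}\to0$. The function $\bfr\circ\ell-\bfr$ is bounded by $\|\dot\bfr\|_{L^2}\sqrt{|a|}=o(\sqrt\rho)$. Its derivative also tends to zero in $L^2$, by the continuity of translations and dilations in $L^2$. Therefore $\xi\to\bfr$ in $H^1$ and $\|\xi-\bfr\|_\infty=o(\sqrt\rho)$.

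So \eqref{eq;almost} applies for small $b$. With \eqref{eq;lower}, \eqref{eq;upper} and \eqref{eq;xi} it gives
\[
2\sqrt{2\mu\rho}\le2\sqrt{2\mu\rho}\,\sin\tfrac\theta2+o(\sqrt\rho),
\]
and hence $\theta\to\pi$.

(b). Let $w\ne0$ be any vector with $x(0)\pm w\in X_1$. Such vectors span the space of directions of $X_1$. If $x(0)$ were a collision, then (a) applied to $p=x(0)\pm w$ would give two opposite values for the same limit. So $x$ is collision-free on $[0,\dl]$, and by \eqref{eq;RNBP} it is $C^2$ there. Take a smooth function $\psi$ supported in $[0,\dl)$ with $\psi(0)=1$. The paths $x+\lambda\psi w$, $|\lambda|\le1$, belong to $B(X_1,X_2)$, so
\[
0=\frac d{d\lambda}\Big|_{\lambda=0}\A(x+\lambda\psi w;0,\dl)=-\la\dot x(0),w\ra .\qedhere
\]
\end{proof}

\section{Application: the unrestricted problem}\label{sec;Nbody}

Finally we recover the classical lemma, by treating all bodies but one as primaries. No induction on the size of the colliding clusters is needed.

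\begin{proof}[Proof of Theorem \ref{thm;Marchal}]
Let $q$ be a fixed-end local minimizer of $\mathbb A$, and let $\vph$ be as in Section \ref{sec;fixed}. By Lemma \ref{lem;Poisson} with $c=(k-j)\vph(t)$, $j<k$, and Tonelli's theorem, the path $(q_k+k\vph v)_{k=1}^N$ has finite action for almost every $v\in\rr^2$. Hence $\mathbb A(q)<\infty$.

Fix $k$, and let $\A$ be the restricted action with primaries $q_j$, $j\ne k$. If only the $k$-th body is varied, $\mathbb A$ equals $m_k\A$ plus a finite constant. So $q_k$ is a fixed-end local minimizer of $\A$, and by Theorem \ref{thm;fixed} it meets no other body during $(t_1,t_2)$.
\end{proof}

\end{document}
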